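\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\estore}{E_{\mathrm{store}}}

\title{Two Passes Are Necessary and Sufficient\\ for Semi-Streaming Ruling Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\beta$-ruling set of a graph is an independent set that has a member within distance $\beta$ of every node. The case $\beta=1$ is the maximal independent set (MIS) problem, which takes $\Theta(\log\log n)$ passes in semi-streaming. For $\beta\ge2$, a constant number of passes was known to suffice. The exact number was open, and even a single pass had not been excluded.

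We show that in insertion-only streams the answer is two, for every constant $\beta\ge2$. Our algorithm finds a $2$-ruling set in two passes with $O(n\log^2 n)$ words of space. It builds on the truncated greedy MIS with rank-dependent memory budgets that Cambus, Kuhn, Lindy, Pai, and Uitto [SODA'24] designed for correlation clustering.

We also prove that a single-pass algorithm for $2$-ruling sets needs $\Omega(n^{4/3})$ bits, matching the algorithm of Assadi and Dudeja [DISC'21] up to logarithmic factors. For larger $\beta$, we prove a lower bound of $n^{1+2^{-O(\beta)}}$. It follows that the smallest $\beta$ attainable in one semi-streaming pass is $\Theta(\log\log n)$.
\end{abstract}

\section{Introduction}

This paper is about computing \emph{ruling sets} of a graph $G=(V,E)$ whose edges arrive in a stream. A set $W\subseteq V$ is a \emph{$\beta$-ruling set} if it is independent and every node is within distance $\beta$ of $W$. A $1$-ruling set is a maximal independent set (MIS), and the problem gets easier as $\beta$ grows. Ruling sets are a basic tool for symmetry breaking, and they can often replace an MIS at a small loss. For example, $\beta$-ruling sets yield an $O(\beta)$-approximation for metric facility location~\cite{BHP12}.

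With $\widetilde O(n)$ space\footnote{Here $n=|V|$, and $\widetilde O$ suppresses factors polylogarithmic in $n$.}, an MIS takes $\Theta(\log\log n)$ passes~\cite{ACGMW15,AKNS24}. Cambus, Kuhn, Pai, and Uitto~\cite{CKPU23} showed that $O(1)$ passes are enough for a $2$-ruling set. They asked for the precise number of passes and noted that a single-pass algorithm had not been ruled out. We answer this question.

\begin{theorem*}[Main Theorem, informal version]
For every constant $\beta\ge2$, computing a $\beta$-ruling set of an insertion-only stream in $\widetilde O(n)$ space takes exactly two passes. The algorithm succeeds with high probability\footnote{With high probability (w.h.p.) means with probability at least $1-n^{-a}$, for any desired constant $a$.}, and the lower bound holds already for success probability $2/3$.
\end{theorem*}

\paragraph{State-of-the-Art in Semi-Streaming.}
In a single pass, an MIS requires $\Omega(n^2)$ bits~\cite{ACK19,CDK19}. Konrad, Pemmaraju, Riaz, and Robinson~\cite{KPRR19} compute a $\beta$-ruling set in a single pass with $\widetilde O(\beta\, n^{1+1/2^{\beta-1}})$ space, which is $\widetilde O(n)$ for some $\beta=O(\log\log n)$. For $\beta=2$, Assadi and Dudeja~\cite{AD21} reduce the space to $\widetilde O(n^{4/3})$, and to $\widetilde O(n)$ if the edges arrive in random order. They also prove lower bounds, but for a variant in which the chosen nodes must be at pairwise distance greater than two. To our knowledge, no superlinear lower bound was known for $\beta$-ruling sets with any $\beta\ge2$.

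Our lower bounds show that the exponent $4/3$ of~\cite{AD21} is optimal. They also show that the exponent $1+2^{-\Theta(\beta)}$ of~\cite{KPRR19} has the correct form, so one semi-streaming pass achieves $\beta=\Theta(\log\log n)$ and no better.

\begin{remark}
In dynamic streams, we obtain a $3$-ruling set in two passes and a $2$-ruling set in three. The dynamic pass complexity is therefore exactly two for every constant $\beta\ge3$. For $\beta=2$, we do not decide whether it is two or three.
\end{remark}

\subsection{Related Works on Ruling Sets}

Ruling sets have mostly been studied in distributed computing; see~\cite{KP12} for algorithms and~\cite{BBO20} for lower bounds. The algorithm of~\cite{CKPU23} was designed for the Congested Clique and for massively parallel computation, and it was derandomized in~\cite{GP24}. It samples each node $u$ with probability $1/\sqrt{\deg(u)}$, computes an MIS of the sample, treats some exceptional nodes, and then repeats the process. It needs only $O(n)$ words, which is less than our algorithm, but it processes several subgraphs one after another.

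We use the same sampling threshold. We also activate nodes at a rate inversely proportional to their degree, as in Luby's algorithm~\cite{Luby86}. Finally, we let a node inspect a few random neighbors to learn that it is covered, as in the message-efficient algorithm of~\cite{PPPRR17}.

\paragraph{Prior Work on Truncating the Greedy MIS.}
Our starting point is the Truncated-Pivot algorithm for correlation clustering by Cambus, Kuhn, Lindy, Pai, and Uitto~\cite{CKLPU25}. It runs the randomized greedy MIS, but excludes every node whose random rank is too large for its degree. The node of rank $i$ gets a memory budget of about $(n\log n)/i$. These budgets form a harmonic sum and can be assigned before any degree is known, so the truncated process can be simulated in one pass.

Their analysis refines the degree drop of the greedy MIS~\cite{ACGMW15} to neighbors of smaller degree, and then counts the remaining edges by orienting them. We adopt the truncation, the budgets, and this plan of analysis. The difference is that a clustering can pay for the nodes that the truncated process misses, whereas a ruling set has to cover all of them.

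\subsection{A High Level Technical Overview}

Give each node $u$ a random rank $\pi_u\in\{1,\dots,n\}$. Let it try to join the independent set at \emph{time} $\pi_u\deg(u)/n$, unless this time exceeds $\sqrt{\deg(u)}$. The nodes that join are the \emph{pivots}, and one pass suffices to find them. We then know the pivots but not all of their neighbors. Finding the neighbors in a second pass and collecting the leftover graph in a third gives a three-pass algorithm.

To save a pass, we use the budgets once more. The budget of a pivot with time $t$ is enough to remember a random $\Theta((\log n)/t)$ fraction of its neighbors. We call these neighbors \emph{witnesses}. Any node that sees a witness is within distance two of a pivot. In the second pass, we keep an edge only if neither endpoint has seen a witness yet.

The analysis assigns to each node a \emph{lifetime}, which ends when the node is dominated or when its time limit passes. Long lifetimes are expensive, since nodes dominated late are rarely witnesses. We show that a node of lifetime $\lambda$ is responsible for $O(\lambda\log n)$ stored edges. We also show that the lifetimes of the nodes entering the second pass add up to $O(n\log n)$. Both bounds come from one weighted degree drop inequality (Lemma~\ref{lem:drop}).

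The single-pass lower bounds for MIS~\cite{ACK19,CDK19} first reveal a random graph. They then add a dense graph that makes all but a few hidden nodes unusable. This fails for ruling sets, because a node of the dense graph covers the hidden nodes from a distance. We instead make the neighbors of the hidden nodes unusable by placing them in another hard instance, and we do this over $\beta$ levels. Nested hard instances also appear in the multi-pass lower bound of~\cite{AKNS24}. There each level accounts for a pass, and here it accounts for a hop.

\subsection{The Semi-Streaming Model}

The node set $V=[n]$ is known and the edges arrive one at a time~\cite{FKMSZ05}. In an \emph{insertion-only} stream, each edge appears once. In a \emph{dynamic} stream, edges may also be deleted, and $G$ is the final graph. The graph and the order are arbitrary, but fixed before the algorithm draws its random bits. A semi-streaming algorithm has $\widetilde O(n)$ space and produces its output after the last pass. A word consists of $O(\log n)$ bits.

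We write $N(u)$ and $N[u]$ for the open and closed neighborhoods, and likewise for sets. Throughout, $L=\lceil c\ln n\rceil$ for a large constant $c$. We use the Chernoff bound in the following form: a sum $X$ of independent $[0,1]$-valued variables satisfies $\Pr[X\ge r]\le2^{-r}$ for all $r\ge6\E[X]$. Also, if $\rho$ is uniform in $[n]$ and $0<y\le n$, then
\begin{equation}\label{eq:rank}
\min\{1,\,2L/y\}\ \le\ \Pr[\rho\le 4Ln/y]\ \le\ 4L/y .
\end{equation}

\subsection*{Organization of the Paper}
Section~\ref{sec:alg} presents the Truncated-Ruling algorithm and its streaming implementations. Section~\ref{sec:analysis} bounds the number of edges that it stores. Section~\ref{sec:lower} proves the single-pass lower bounds.

\section{The Truncated-Ruling Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} describes the computation without reference to passes. Isolated nodes are recognized from their degrees and added to the output, so we ignore them.

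\begin{algorithm}[tbh]
\DontPrintSemicolon
\caption{Truncated-Ruling}\label{alg:main}
\KwIn{Graph $G=(V,E)$ with a fixed order of its edges}
Each node $u$ draws two independent uniform ranks $\pi_u,\rho_u\in[n]$.\;
Let $t_u=\pi_u\deg(u)/n$ and $\tau_u=\sqrt{\deg(u)}$. Node $u$ is \emph{interesting} if $t_u\le\tau_u$.\;
Run greedy MIS on the interesting nodes by increasing $t_u$, breaking ties by identifier. Let $\I$ be the resulting set of \emph{pivots}.\;
For every node $u$, let $S(u)=\{w\in N(u):\rho_w\le4Ln/t_u\}$.\;
Let $K=\I\cup\bigcup_{x\in\I}S(x)$ be the set of \emph{witnesses}.\;
Let $A=\{u\in V\setminus K: S(u)\cap K=\emptyset\}$, and \emph{mark} all nodes outside $A$.\label{line:A}\;
Scan the edges in order. If an edge has an endpoint in $K$, mark both endpoints. If both endpoints are unmarked, add the edge to $\estore$.\label{line:scan}\;
Let $R$ be the set of unmarked nodes. Output $\I$ together with an MIS of $G[R]$.\label{line:out}\;
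\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} outputs a $2$-ruling set, and every edge of $G[R]$ is in $\estore$.
\end{lemma}
\begin{proof}
At the end, the marked nodes are exactly $N[K]$. Since $\I\subseteq K$, no node of $R$ is adjacent to a pivot, so the output is independent. Since $K\subseteq N[\I]$, every marked node is within distance two of a pivot. The nodes of $R$ are dominated by the MIS of $G[R]$. They are never marked, so all edges between them are stored.
\end{proof}

We now state our results precisely. The first two items are proved in this section, using Theorem~\ref{thm:sparse} from Section~\ref{sec:analysis}. The last two are proved in Section~\ref{sec:lower}.

\begin{theorem}[Main Theorem, formal version]\label{thm:main}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] In insertion-only streams, a $2$-ruling set can be computed w.h.p.\ in two passes with $O(n\log^2n)$ words and polynomial time.
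\item[(ii)] In dynamic streams, $O(n\log^2n)$ words suffice to compute w.h.p.\ a $2$-ruling set in three passes, or a $3$-ruling set in two passes.
\item[(iii)] Every single-pass algorithm that finds a $2$-ruling set with probability at least $2/3$ uses $\Omega(n^{4/3})$ bits.
\item[(iv)] For $2\le\beta\le\frac17\log_2\log_2n$, every single-pass algorithm that finds a $\beta$-ruling set with probability at least $2/3$ uses $\Omega\big(n^{1+1/(\beta\cdot60^\beta)}\big)$ bits.
\end{enumerate}
Both lower bounds hold for insertion-only streams.
\end{theorem}

\subsection{Implementation in Insertion-Only Streams}

Following~\cite{CKLPU25}, we give node $u$ the budget $\sigma_u=\lceil24Ln/\pi_u\rceil$, which does not depend on its degree. Let
\[
F(u)=\{v\in N(u):\pi_v\le\pi_u\}.
\]
Every edge between two interesting nodes appears in the set $F$ of an endpoint with the larger rank. Hence the degrees and the sets $F(u)$ of the interesting nodes determine the pivots.

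\begin{lemma}\label{lem:budget}
W.h.p., the following hold.
\begin{enumerate}
\item[(a)] $\sum_u1/\pi_u\le6L$, and hence $\sum_u\sigma_u=O(n\log^2n)$.
\item[(b)] $|S(u)|\le\sigma_u$ for every node $u$.
\item[(c)] $|F(u)|\le\sigma_u$ for every interesting node $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms $1/\pi_u$ are independent and lie in $[0,1]$. Their sum has expectation $\sum_{i=1}^n1/i\le L$, so the Chernoff bound gives (a).

Now condition on $\pi_u$. By~\eqref{eq:rank}, we have $\E|S(u)|\le4L\deg(u)/t_u=4Ln/\pi_u$. If $u$ is interesting, then $t_u^2\le\deg(u)$, and so
\[
\E|F(u)|=\deg(u)\,\pi_u/n=t_u\le\deg(u)/t_u=n/\pi_u .
\]
Both sizes are sums of independent indicators. Each exceeds $\sigma_u$ with probability at most $2^{-24L}$, and a union bound gives (b) and (c).
\end{proof}

\begin{algorithm}[tbh]
\DontPrintSemicolon
\caption{Two-Pass Truncated-Ruling}\label{alg:stream}
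\KwIn{Graph $G=(V,E)$ as an insertion-only stream}
Draw the ranks $\pi_u,\rho_u$ and compute the budgets $\sigma_u$.\;
\textbf{First pass:} For each node $u$, count its degree. Keep the $\sigma_u$ neighbors of smallest $\pi$-rank and the $\sigma_u$ neighbors of smallest $\rho$-rank.\;
From these lists, compute $\I$, $K$, and $A$, and mark the nodes outside $A$.\;
\textbf{Second pass:} Execute Line~\ref{line:scan} of Algorithm~\ref{alg:main}.\;
Execute Line~\ref{line:out} of Algorithm~\ref{alg:main} using $\estore$.\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Each of $F(u)$ and $S(u)$ consists of all neighbors of $u$ up to some threshold in one of the two ranks. By Lemma~\ref{lem:budget}, the lists of Algorithm~\ref{alg:stream} therefore contain every $S(u)$, and $F(u)$ for every interesting $u$, w.h.p. They occupy $O(n\log^2n)$ words. So Algorithm~\ref{alg:stream} simulates Algorithm~\ref{alg:main}, and it is correct by Lemma~\ref{lem:correct}. By Theorem~\ref{thm:sparse}, the second pass stores $O(n\log^2n)$ edges w.h.p. We abort if the space bound is exceeded.
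\end{proof}

\subsection{Implementation in Dynamic Streams}

As in~\cite{CKLPU25}, we handle deletions by sparse recovery.

\begin{lemma}[{\cite[Lemma 9]{BPS15}}]\label{lem:recovery}
Consider a subset of a universe of size $\mathrm{poly}(n)$ that undergoes insertions and deletions. There is a deterministic data structure of $O(k\log n)$ bits that returns the final set whenever this set has at most $k$ elements.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We start with $2$-ruling sets. In the first pass, we count degrees and apply Lemma~\ref{lem:recovery} with $k=\sigma_u$ to each $F(u)$. This gives $\I$. In the second pass the times are known, so we can recover each $S(u)$ in the same way. We also count the pivot neighbors of every node. This gives $R'=A\setminus N[\I]$.

By Theorem~\ref{thm:sparse}, the graph $G[R']$ has $O(n\log^2n)$ edges w.h.p., and we recover it in the third pass. We output $\I$ together with an MIS of $G[R']$. This set is independent. It is a $2$-ruling set because every node outside $R'$ lies in $N[K]$.

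For $3$-ruling sets, the harmonic sum alone is enough. In the first pass, we count degrees and apply Lemma~\ref{lem:recovery} with $k=48L$ to the sets
\[
S_j(u)=\{w\in N(u):\pi_w\le4Ln/2^j\},\qquad u\in V,\quad 0\le j\le\log_2n .
\]
For each $u$, take the index $j$ with $2^j\le\deg(u)<2^{j+1}$. By~\eqref{eq:rank} and the Chernoff bound, $1\le|S_j(u)|\le48L$ w.h.p. Choose any $f(u)\in S_j(u)$, and note that $\deg(u)\le8Ln/\pi_{f(u)}$.

Let $C$ contain one node from each nonempty set $f^{-1}(w)$. Every node is within distance two of $C$. By Lemma~\ref{lem:budget}(a),
\[
\sum_{u\in C}\deg(u)\le\sum_{w\in V}\frac{8Ln}{\pi_w}\le48L^2n .
\]
The second pass recovers $G[C]$, and any MIS of $G[C]$ is a $3$-ruling set of $G$.
\end{proof}

\section{Space Analysis of Truncated-Ruling}\label{sec:analysis}

This section proves the bound that both implementations rely on.

\begin{theorem}\label{thm:sparse}
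W.h.p., each of $\estore$ and $G[A\setminus N[\I]]$ has at most $2(L+2)^2n$ edges.
\end{theorem}

\paragraph{A Sequential Process.}
It is convenient to reveal the ranks $\pi$ gradually. A \emph{trial} is a pair $(v,j)\in V\times[n]$ with $j\deg(v)/n\le\tau_v$, and its time is $j\deg(v)/n$. Initially all nodes are \emph{active}. We go through the trials by increasing time, breaking ties by the identifier of $v$.

If $v$ is active when $(v,j)$ is reached, we \emph{perform} the trial by testing whether $\pi_v=j$. If the test succeeds, then $v$ becomes a pivot and all nodes of $N[v]$ become inactive. A node that merely runs out of trials stays active.

\subsection{Equivalence with Truncated-Ruling}

\begin{lemma}\label{lem:equiv}
The sequential process selects exactly the pivots $\I$, and it selects $x\in\I$ at time $t_x$. Conditioned on all earlier tests, every performed trial succeeds with probability at least $1/n$.
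\end{lemma}
\begin{proof}
The only trial of $v$ that can succeed is $(v,\pi_v)$. It exists if and only if $v$ is interesting, and its time is $t_v$. It is performed if and only if no neighbor of $v$ was selected earlier. This is the greedy rule of Algorithm~\ref{alg:main}.

When $(v,j)$ is performed, the earlier tests on $v$ have revealed exactly that $\pi_v\ge j$. The other tests concern independent ranks. The success probability is therefore $1/(n-j+1)$.
\end{proof}

\subsection{Analyzing the Lifetimes}

\begin{definition}
Let $\delta(v)=\min\{t_x:x\in\I\cap N[v]\}$ be the time at which $v$ becomes inactive, where $\min\emptyset=\infty$. The \emph{lifetime} of $v$ is $\lambda(v)=\min\{\delta(v),\tau_v\}$.
\end{definition}

Both quantities depend on $\pi$ only, and $0<\lambda(v)\le\deg(v)$. The following lemma is our version of the degree drop in~\cite{ACGMW15,CKLPU25}.

\begin{lemma}\label{lem:drop}
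W.h.p., every node $w$ satisfies
\[
\sum_{v\in N(w)}\frac{\min\{\lambda(v),\delta(w)\}}{\deg(v)}\le L+1 .
\]
\end{lemma}
\begin{proof}
Let $T_w$ be the number of trials performed at neighbors of $w$ while $w$ is active. A success in any of them makes $w$ inactive. By Lemma~\ref{lem:equiv}, we have $\Pr[T_w>nL]\le(1-1/n)^{nL}\le e^{-L}$. So w.h.p., $T_w\le nL$ for all $w$.

Fix $v\in N(w)$ and let $y_v=\min\{\lambda(v),\delta(w)\}$. Every positive integer $j<ny_v/\deg(v)$ gives a trial $(v,j)$ at which both $v$ and $w$ are active. There are at least $ny_v/\deg(v)-1$ such integers. Hence
\[
n\sum_{v\in N(w)}\frac{y_v}{\deg(v)}\le T_w+\deg(w)\le n(L+1).\qedhere
\]
\end{proof}

Call a node $w$ \emph{visible} if $\delta(w)<\infty$ and $\rho_w\le4Ln/\delta(w)$. Every visible node is a witness. Indeed, take a pivot $x\in N[w]$ with $t_x=\delta(w)$. Then either $w=x$ or $w\in S(x)$.

\begin{lemma}\label{lem:half}
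W.h.p., every $u\in A$ has at least $\deg(u)/2$ neighbors $w$ with $\delta(w)\ge\lambda(u)$.
\end{lemma}
\begin{proof}
Fix $\pi$, and suppose that more than $\deg(u)/2$ neighbors $w$ of a node $u$ satisfy $\delta(w)<\lambda(u)$. By~\eqref{eq:rank}, with probability at least $1-e^{-L}$ one of them has $\rho_w\le4Ln/\deg(u)$. This node is visible because $\delta(w)\le\deg(u)$. It belongs to $S(u)$ because $t_u\le\deg(u)$. Thus $S(u)\cap K\neq\emptyset$ and $u\notin A$. A union bound over $u$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:life}
W.h.p., $\sum_{u\in A}\lambda(u)\le2(L+1)n$.
\end{lemma}
\begin{proof}
We spread the lifetime of each $u\in A$ over the neighbors given by Lemma~\ref{lem:half}, and then apply Lemma~\ref{lem:drop} to each recipient:
\[
\sum_{u\in A}\lambda(u)
\le\sum_{u\in A}\ \sum_{\substack{w\in N(u)\\ \delta(w)\ge\lambda(u)}}\frac{2\lambda(u)}{\deg(u)}
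\le2\sum_{w\in V}\sum_{u\in N(w)}\frac{\min\{\lambda(u),\delta(w)\}}{\deg(u)}
\le2(L+1)n .\qedhere
\]
\end{proof}

\subsection{Analyzing the Stored Edges}

\paragraph{Orienting and Counting.}
Orient every edge of $G$ towards the endpoint of smaller lifetime, breaking ties by identifier. An edge oriented from $u$ to $v$ is \emph{early} if $\delta(v)\le\lambda(u)$, and \emph{late} otherwise.

\begin{lemma}\label{lem:early}
W.h.p., every node $u$ has at most $\lambda(u)$ outgoing early edges in $\estore$.
\end{lemma}
\begin{proof}
Fix $\pi$. This determines the outgoing early edges of $u$, which we list in the order of the scan. We may assume that there are at least $\lceil\lambda(u)\rceil$ of them. By~\eqref{eq:rank}, their heads are visible independently, each with probability at least $\min\{1,2L/\lambda(u)\}$.

With probability at least $1-e^{-2L}$, one of the first $\lceil\lambda(u)\rceil$ heads is therefore a witness. When that edge is scanned, $u$ is marked. Neither that edge nor any later edge of $u$ is stored. So at most $\lceil\lambda(u)\rceil-1\le\lambda(u)$ edges of the list are stored. Take a union bound over $u$.
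\end{proof}

\begin{lemma}\label{lem:late}
On the event of Lemma~\ref{lem:drop}, every node $u$ has at most $(L+1)\lambda(u)$ outgoing late edges in $G$.
\end{lemma}
\begin{proof}
For a late edge from $u$ to $v$, we have $\lambda(v)\le\lambda(u)<\delta(v)$. Therefore $\lambda(v)=\sqrt{\deg(v)}$. Since also $\lambda(v)\le\lambda(u)\le\delta(u)$, we get
\[
\frac{\min\{\lambda(v),\delta(u)\}}{\deg(v)}=\frac1{\lambda(v)}\ge\frac1{\lambda(u)} .
\]
By Lemma~\ref{lem:drop} with $w=u$, these terms sum to at most $L+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Both endpoints of a stored edge lie in $A$. Lemmas~\ref{lem:life}, \ref{lem:early}, and~\ref{lem:late} give
\[
|\estore|\le\sum_{u\in A}(L+2)\lambda(u)\le2(L+2)^2n .
\]
Every node $v\in A\setminus N[\I]$ has $\delta(v)=\infty$, so all edges between such nodes are late. Lemmas~\ref{lem:life} and~\ref{lem:late} give the same bound for them.
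\end{proof}

\section{Lower Bounds for a Single Pass}\label{sec:lower}

Both hard inputs are random streams that consist of a few consecutive parts, each listed in lexicographic order. No edge is repeated. Consider an algorithm with $s$ bits of memory and success probability at least $2/3$. By averaging, we can fix the random bits that it uses in each part without decreasing its success probability on the hard input. The memory after a part is then a function of the memory before it and of the edges in it. We denote the output by $W$.

We need two standard facts about the mutual information $\MI$, measured in bits.

\begin{lemma}\label{lem:info}
Let $X=(X_1,\dots,X_r)$ have independent coordinates, and let $M$ take at most $2^s$ values. Let $J$ be independent of $(X,M)$. Let $T\subseteq[r]$ be a function of $J$ such that $\Pr[i\in T]\le p$ for all $i$. Then $\MI(X_T;M\mid J)\le ps$.
\end{lemma}
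\begin{proof}
For a fixed set $T$, the chain rule and the independence of the coordinates give $\MI(X_T;M)\le\sum_{i\in T}\MI(X_i;M\mid X_1,\dots,X_{i-1})$. The average of the right side over $J$ is at most $p\cdot\MI(X;M)\le ps$.
\end{proof}

\begin{lemma}[Pinsker's inequality]\label{lem:pinsker}
Suppose that $\MI(Z;M\mid J)\le\eta$. Replace $Z$ by a fresh sample from its distribution given $J$, conditionally independent of $M$. Then the probability of any event determined by $(Z,M,J)$ changes by at most $\sqrt\eta$.
\end{lemma}

\subsection{A Tight Bound for 2-Ruling Sets}

Let $q$ be the largest integer with $16q^3\le n$. A \emph{gadget} has two sides of $q$ nodes each. A \emph{copy} consists of $q^2$ left gadgets and $q^2$ right gadgets. The graph has four copies, and any remaining nodes are isolated. The stream has three parts.

\begin{enumerate}
\item Each gadget receives an independent, uniformly random bipartite graph between its two sides. Let $X$ be the vector of all these bits.
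\item In each gadget $a$, choose uniformly random nodes $u_a$ and $w_a$, one on each side. Let $\partial a$ be the set of its other nodes. For each left gadget $a$ and right gadget $b$ of the same copy, draw a fair bit $Y_{ab}$. If $Y_{ab}=1$, insert all edges between $\partial a$ and $\partial b$.
\item In each copy, choose a uniformly random left gadget and right gadget, and call them \emph{special}. The nodes of all other gadgets are \emph{ordinary}. Join every ordinary node of the first two copies to every ordinary node of the last two.
\end{enumerate}

Let $J_1$ denote the choice of the nodes $u_a,w_a$, let $J_2$ denote the choice of the special gadgets, and let $J=(J_1,J_2)$. A copy with special gadgets $a,b$ has three \emph{hidden bits}: the indicators of the edges $u_aw_a$ and $u_bw_b$, and the bit $Y_{ab}$. Let $Z\in\{0,1\}^{12}$ list all hidden bits. It is uniform given $J$.

\begin{lemma}\label{lem:forced}
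For all values of $J$ and $W$, there is a set containing at most a $9/16$ fraction of $\{0,1\}^{12}$ that contains $Z$ whenever $W$ is a $2$-ruling set.
\end{lemma}
\begin{proof}
If $W$ contains an edge of the third part, take the empty set. Otherwise there are two copies in which $W$ has no ordinary node. Consider one of them, with special gadgets $a$ and $b$. It suffices to exclude a quarter of the values of its three hidden bits.

If $W$ meets both $\partial a$ and $\partial b$, then independence excludes $Y_{ab}=1$. Otherwise assume by symmetry that $W\cap\partial a=\emptyset$, and consider the values with $Y_{ab}=0$. Every node within distance two of $u_a$ or $w_a$ then lies in gadget $a$ or is an ordinary node of this copy. Among these nodes, only $u_a$ and $w_a$ can belong to $W$.

The nodes $u_a$ and $w_a$ have no common neighbor. So both are in $W$ if they are nonadjacent, and at most one is in $W$ if they are adjacent. Hence $W$ excludes one value of the bit of $u_aw_a$ when $Y_{ab}=0$.
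\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $M_1$ and $M_2$ be the memory after the first and the second part. Write $Z=(Z_1,Z_2)$, where $Z_1$ comes from $X$ and $Z_2$ from $Y$. Each bit of $X$ or $Y$ is hidden with probability $q^{-4}$.

The memory $M_2$ is a function of $(M_1,Y,J)$, and $Y$ is independent of $(X,J)$. By Lemma~\ref{lem:info},
\[
\MI(Z_1;M_2\mid J)\le\MI(Z_1;M_1\mid J)\le s/q^4 .
\]
Given $J$, the vector $Z_1$ is a function of $X$, and $Z_2$ is independent of $X$. Applying Lemma~\ref{lem:info} to $Y$ and $J_2$ for each fixed $(X,J_1)$, we get
\[
\MI(Z_2;M_2\mid J,Z_1)\le\MI(Z_2;M_2,X\mid J)=\MI(Z_2;M_2\mid J,X)\le s/q^4 .
\]
Thus $\MI(Z;M_2\mid J)\le2s/q^4$. The output $W$ is a function of $(M_2,J)$. By Lemmas~\ref{lem:pinsker} and~\ref{lem:forced}, the success probability is at most $9/16+\sqrt{2s/q^4}$. It is at least $2/3$, so $s\ge q^4/200=\Omega(n^{4/3})$.
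\end{proof}

\subsection{The Hard Instance for Larger Distances}

For larger $\beta$, dense gadgets create short paths between the hidden nodes. We replace them by random matchings placed so that no short cycle arises. We use the following theorem.

\begin{lemma}[Hajnal and Szemer\'edi~\cite{HS70}]\label{lem:hs}
If a graph has maximum degree less than $r$ and its number of nodes is divisible by $r$, then its nodes can be partitioned into $r$ independent sets of equal size.
\end{lemma}

Let $D$ and $m$ be powers of two with
\begin{equation}\label{eq:params}
D\ge2^{\beta+7}\qquad\text{and}\qquad m\ge D^{\beta\cdot60^\beta},
\end{equation}
and let $D_k=D^{60^k}$. We build a \emph{copy} on $m$ nodes in $\beta$ stages. After stage $k$, we have a \emph{support graph} $H_k$, which contains every edge that could have been inserted so far. We also have a family $\PP_k$ of node sets called \emph{pieces}. Each piece $P$ has a \emph{boundary} $\partial P\subseteq P$. We maintain two invariants.
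\begin{enumerate}
\item[(P1)] The family $\PP_k$ consists of $m/D_k$ disjoint pieces of size at most $D_k$. The maximum degree of $H_k$ is less than $D_k$.
\item[(P2)] For every $P\in\PP_k$, all $H_k$-neighbors of $P\setminus\partial P$ lie in $P$.
\end{enumerate}
Initially $H_0$ has no edges, and $\PP_0$ consists of $m/D$ singletons $P$ with $\partial P=P$. Stage $k$ has three steps, in which we write $d=D_{k-1}$.

\paragraph{Step 1: Choosing Blocks.}
A \emph{block} is a set of $d^6$ pieces of $\PP_{k-1}$. We choose a list of $md^4$ blocks one at a time, by a deterministic rule, so that no piece is used more than $2d^{11}$ times. When a block is chosen, its pieces must be at pairwise distance greater than $\beta$ in the current support graph. We then add to the support graph all edges between the boundaries of different pieces of the block. The result after the last block is $H_k$.

Such a choice is always possible. All support degrees remain below $d+2d^{11}\cdot d^7\le d^{19}$. At most $md^{10}/(2d^{11})=m/(2d)$ pieces reach their usage limit, so at least $m/(2d)$ are available. Picking a piece for the current block rules out at most $d\cdot d^{19\beta}$ pieces. Since $m\ge d^{60\beta}$, we have $m/(2d)\ge d^6\cdot d^{1+19\beta}$, and the block can be completed greedily.

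\paragraph{Step 2: Inserting Edges.}
For each block $B$ independently, repeat the following $d^5/4$ times. Draw two previously undrawn pieces of $B$ uniformly at random, and call them \emph{matched in $B$}. Join a uniformly random node of one boundary to a uniformly random node of the other, unless one of the boundaries is empty. Let $X_B$ record these draws and edges. The edges of all blocks form the part of the stream for stage $k$.

\paragraph{Step 3: Choosing New Pieces.}
Let $U(B)$ be the union of the pieces of $B$, and define
\[
P(B)=N_{H_k}[U(B)],\qquad\partial P(B)=P(B)\setminus U(B).
\]
Then $|P(B)|\le d^7\cdot d^{19}=d^{26}$. Each node lies in $P(B)$ for at most $d^{19}\cdot2d^{11}$ blocks, so each $P(B)$ meets at most $2d^{56}<d^{64}$ others.

By Lemma~\ref{lem:hs}, we can fix a partition of the blocks into $d^{64}$ \emph{classes} of size $m/d^{60}=m/D_k$, such that the sets $P(B)$ within a class are disjoint. Choose a class uniformly at random and let $\PP_k$ consist of its sets $P(B)$. Both invariants hold again.

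\paragraph{The Complete Stream.}
Call the nodes in the boundaries of the pieces of $\PP_\beta$ \emph{outer}. We stream the $\beta$ stages of one copy, and then those of a second, independent copy. In a final part, we join all outer nodes of the first copy to all outer nodes of the second.

The support graphs, blocks, and pieces depend only on the chosen classes, and not on any $X_B$. The next lemma shows in particular that no edge is inserted twice.

\begin{lemma}\label{lem:girth}
Fix the classes in a copy. Let every block contribute any set of edges between the boundaries of its different pieces, such that each piece contains at most one edge endpoint from this block. The resulting multigraph has no cycle of length at most $\beta+1$, where two parallel edges count as a cycle.
\end{lemma}
\begin{proof}
Suppose there is such a cycle. Among the blocks that contribute to it, let $B$ be the one chosen last. The edges of $B$ are disjoint, so removing them from the cycle leaves paths of length between $1$ and $\beta$. Any such path joins two different pieces of $B$. It also lies in the support graph as it was when $B$ was chosen. This contradicts Step~1.
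\end{proof}

\subsection{Analyzing a Random Chain of Pieces}

For the analysis, we pick a random \emph{chain} in each copy. Let $P_\beta$ be uniform in $\PP_\beta$. For $k=\beta,\dots,1$, let $B_k$ be the block of the chosen class with $P_k=P(B_k)$, and let $P_{k-1}$ be a uniformly random piece of $B_k$. Then $P_{k-1}\subseteq U(B_k)=P_k\setminus\partial P_k$, and $P_0$ consists of a single node $u$. The next three lemmas concern one fixed copy.

\begin{lemma}\label{lem:ball}
Suppose that $P_{k-1}$ is unmatched in $B_k$ for all $1\le k\le\beta$. Then every node within distance $\beta$ of $u$ in $G$ lies in $\partial P_0\cup\dots\cup\partial P_\beta$.
\end{lemma}
\begin{proof}
Call a piece \emph{relevant} if it is $P_\beta$ or belongs to some $B_k$. We first claim that for a relevant piece $P\in\PP_j$, all $G$-neighbors of $P\setminus\partial P$ lie in $P$. A node $v\in P\setminus\partial P$ lies in $P_i\setminus\partial P_i$ for every $i>j$. The pieces of each family are disjoint, so $v$ lies in no boundary of $\PP_j,\dots,\PP_\beta$. It therefore receives no edge after stage $j$, and the claim follows from (P2).

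In particular, $N_G[P_{k-1}]\subseteq P_k$ for all $k$. Consider a path of length at most $\beta$ from $u$ to a node $y$. Then $y\in P_\beta$, and all earlier nodes of the path lie in $P_{\beta-1}$. These nodes are not outer, so the path uses no edge of the final part.

Let $k$ be minimal with $y\in P_k$, and suppose that $y\notin\partial P_k$. Then $k\ge1$ and $y\in U(B_k)\setminus P_{k-1}$. Take a shortest path inside the copy from $P_{k-1}$ to $U(B_k)\setminus P_{k-1}$. It has length at most $\beta$, and its internal nodes avoid $U(B_k)$. It uses no edge of $X_{B_k}$: such an edge would be the whole path, but $P_{k-1}$ is unmatched.

By the claim, the endpoints $x,x'$ of this path lie in the boundaries of two different pieces of $B_k$. Replace the edges of $X_{B_k}$ by the single edge $xx'$. This creates a cycle of length at most $\beta+1$, contradicting Lemma~\ref{lem:girth}.
\end{proof}

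\begin{lemma}\label{lem:spread}
Let $d=D_{k-1}$. Given the classes chosen before stage $k$, each block of stage $k$ equals $B_k$ with probability at most $2^{\beta-k}/(md^4)$.
\end{lemma}
\begin{proof}
We prove by downward induction that, given the classes of stages $1,\dots,k$, each piece of $\PP_k$ equals $P_k$ with probability at most $2^{\beta-k}D_k/m$. This holds for $k=\beta$.

Assume it holds for $k$. A block of stage $k$ is in the chosen class with probability $d^{-64}$. So it equals $B_k$ with probability at most $d^{-64}\cdot2^{\beta-k}d^{60}/m$, which is the bound in the lemma. A piece of $\PP_{k-1}$ lies in at most $2d^{11}$ blocks. It therefore equals $P_{k-1}$ with probability at most
\[
2d^{11}\cdot\frac{2^{\beta-k}}{md^4}\cdot\frac1{d^6}=\frac{2^{\beta-k+1}d}{m},
\]
which completes the induction.
\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose that $s\le mD$. For every $1\le k\le\beta$,
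\[
\Pr[\,W\text{ is independent and }W\cap\partial P_{k-1}\ne\emptyset\,]\le3/D .
\]
\end{lemma}
\begin{proof}
Let $d=D_{k-1}$. Condition on the other copy and on the stages before $k$ in this copy. The blocks of stage $k$ are now fixed, and the memory $M$ after this stage is a function of their independent variables $X_B$.

Let $J$ consist of the classes chosen from stage $k$ on, the draws in Step~2 of all later stages, and the chain. Then $J$ is independent of the variables $X_B$ of stage $k$, and $W$ is a function of $(M,J)$. Lemmas~\ref{lem:info} and~\ref{lem:spread} give
\begin{equation}\label{eq:small}
\MI(X_{B_k};M\mid J)\le\frac{2^\beta s}{md^4}\le\frac1{d^2}.
\end{equation}

Call $B_k$ \emph{crowded} if $W$ meets the boundaries of at least $d^5$ of its pieces. Fix $W$ and a crowded $B_k$, and sample $X_{B_k}$ afresh. Whenever a piece is drawn, at least $d^5/2$ of the pieces whose boundaries meet $W$ are still undrawn. Pieces have at most $d$ nodes. So, whatever happened before, the draw yields a node of $W$ with probability at least $1/(2d^2)$.

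Each of the $d^5/4$ repetitions thus inserts an edge inside $W$ with conditional probability at least $1/(4d^4)$. The probability that none does is at most $\exp(-d/16)\le1/d$, since $d\ge128$. By~\eqref{eq:small} and Lemma~\ref{lem:pinsker}, in the actual stream
\[
\Pr[\,W\text{ is independent and }B_k\text{ is crowded}\,]\le2/d .
\]

Finally, given the whole stream and $B_k$, the piece $P_{k-1}$ is uniform in $B_k$. If $B_k$ is not crowded, then $W$ meets $\partial P_{k-1}$ with probability at most $1/d$. The total is at most $3/d\le3/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $\gamma=1/(\beta\cdot60^\beta)$. Let $m$ be the largest power of two with $2m\le n$, and let $D$ be the largest power of two with $D\le m^\gamma$. Since $60^\beta\le(\log_2n)^{0.85}$, for large $n$ we have $\gamma\log_2m\ge(\log_2n)^{0.1}\ge\beta+8$. Hence~\eqref{eq:params} holds. We use the instance above and leave the remaining nodes isolated.

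Suppose that $s\le mD$ and that $W$ is a $\beta$-ruling set. Because of the final part of the stream, $W$ contains no outer node in at least one copy. In that copy $W\cap\partial P_\beta=\emptyset$, yet $W$ has a node within distance $\beta$ of $u$. By Lemma~\ref{lem:ball}, there is a $k$ such that $P_{k-1}$ is matched in $B_k$, or the independent set $W$ meets $\partial P_{k-1}$.

For a fixed copy and a fixed $k$, the first event has probability $1/(2D_{k-1})\le1/(2D)$. The second has probability at most $3/D$ by Lemma~\ref{lem:boundary}. A union bound over both copies and all $k$ shows that the success probability is at most $7\beta/D<2/3$. Therefore $s>mD=\Omega(n^{1+\gamma})$.
\end{proof}

\begin{remark}
The proof shows that $n^\gamma\ge2^{(\log_2n)^{0.1}}$ throughout the stated range, which exceeds every polylogarithm. A $2$-ruling set is also a $\beta$-ruling set. So the insertion-only pass complexity is exactly two for all $2\le\beta\le\frac17\log_2\log_2n$. By~\cite{KPRR19}, one pass suffices for $\beta=\lceil\log_2\log_2n\rceil+1$.
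\end{remark}

\end{document}
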